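# An elementary proof of the phase rule for the Hofstadter butterfly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the Gibbs-like phase rule of Osadchy and Avron and of their classification of coexisting phases. Coexistence follows from a formula for the phase boundaries, proved from the continuity of the density without any spectral estimate. The measure, dimension and corners of the diagram follow from one Gaussian trial state, a determinant identity and the uncertainty principle.

*Introduction.—* The spectrum of a lattice electron in a magnetic field depends on the arithmetic of the flux, as Azbel [1] foresaw and Hofstadter's picture [2] made plain. Each gap carries an integer Hall conductance [3]. Osadchy and Avron [4] took these integers as the names of zero temperature phases, and asked how much of the Gibbs phase rule survives. Their answer is a phase rule, completed by a proposition that says which phases meet and where.

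Their proof of the rule quotes three substantial results: Last's theorem on zero measure spectrum [5], Bellissard's theorem on Lipschitz gap edges [6], and the semiclassical analysis near rational flux [7,8]. Their proof of the proposition follows the bands of a sequence of rational approximants, using the Last–Wilkinson bound [9] and Hölder continuity [10]. The first two theorems have since received other proofs [11–13].

Here we prove the rule and the proposition without using any of these results. The proposition becomes a one-paragraph sign argument. The semiclassical analysis is replaced by two variational inequalities. As far as we know, these two arguments are new. The measure and dimension statements come from a single estimate and a bandwidth bound. There we streamline known ideas, which are credited where they appear.

*The model and its phases.—* For $\Phi\in\mathbb R$ define, on $\ell^2(\mathbb Z^2)$,

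$$(U\psi)(n,m)=\psi(n-1,m),\qquad (V\psi)(n,m)=e^{2\pi in\Phi}\psi(n,m-1),$$

and $H(\Phi)=U+U^*+V+V^*$. Its spectrum is $S(\Phi)\subset[-4,4]$, and the butterfly is $B=\{(\Phi,\mu):\mu\in S(\Phi)\}$. A *gap* is a component of $\mathbb R\setminus S(\Phi)$, the two half-lines included. Let $\nu_\Phi$ be the spectral measure of $H(\Phi)$ at the origin. The density is $\rho(\Phi,\mu)=\nu_\Phi((-\infty,\mu])$.

We recall two elementary properties. First, spectral projections commute with the magnetic translations, so they have constant diagonal. Hence $\nu_\Phi$ has support $S(\Phi)$, and $\rho(\Phi,\cdot)$ is constant near $\mu$ exactly when $\mu$ lies in a gap.

Second, $\rho$ is jointly continuous. The moments of $\nu_\Phi$ are continuous in $\Phi$, so it suffices to exclude atoms, which we do as in [14]. On an $N\times N$ box, an eigenfunction is determined by its values on the first two columns and the top and bottom rows. An eigenprojection compressed to the box therefore has rank at most $4N$. Its trace is $N^2\nu_\Phi(\{E\})$, so $\nu_\Phi(\{E\})=0$.

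The phases are defined by gap labeling [3,15]. The Hall conductance $k$ is a locally constant integer function on the open set $\mathbb R^2\setminus B$, and it satisfies

$$\rho=k\Phi \pmod 1. \tag{1}$$

The pure phase $P(k)$ is the open set where the conductance equals $k$. The phases are disjoint and cover the complement of $B$, so continuity of $\rho$ gives

$$\partial P(k)\subset\{x\in B:\ \rho(x)=k\Phi(x)\bmod 1\}. \tag{2}$$

Fractions $p/q$ are always in lowest terms. A level set of $\rho(\Phi,\cdot)$ contains at most two points of $S(\Phi)$. Therefore

$$Z=\{x\in B:\ \Phi(x)=p/q,\ \ q\rho(x)\in\mathbb Z\}$$

is countable. By (2) it contains every phase boundary point with rational flux.

We keep the standing assumption of [4], the Ten Martini conjecture in its "dry" form:

**(T)** *For irrational $\Phi$ and integers $k,\ell$, the set $\{\mu:\rho(\Phi,\mu)=k\Phi+\ell\}$, if not empty, is the closure of a gap.*

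By (1) this gap lies in $P(k)$. A proof of (T) appears in a recent preprint [16]. Its rational counterpart is classical [3,17], and is also used in [4]:

**(R)** *At $\Phi=p/q$ every gap has conductance $|k|<q/2$. For each such $k$ the conclusion of (T) holds, with the gap in $P(k)$.*

Our proofs of the rule and the proposition need only (T). With (R) in its place they give, unconditionally, everything except the covering statement in part (b) of the rule and the resulting upper bound on the dimension.

*Counting wings.—* The count in [4] is already short, and we repeat it for completeness. Let $k\ne0$ and $0\le\Phi\le1$. By (1), (T) and (R), the vertical section of $P(k)$ is a single interval, except at the fractions with $q\le2|k|$, where it is empty. Since $P(k)$ is open, it has one component between each two consecutive such fractions. This gives $\sum_{j\le 2|k|}\phi(j)$ components, where $\phi$ is Euler's function.

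*The phase rule.—* We now state the main result.

**Gibbs-like phase rule:**

*(a) The pure phases have full measure.*

*(b) Each $\partial P(k)$ consists of countably many Lipschitz graphs over open intervals of flux, together with a countable set. It has Hausdorff dimension one, and so does $\bigcup_k\partial P(k)$.*

*(c) These graphs have distinct left and right tangents at every rational flux. Such corners are dense in $\partial P(k)$, so no open piece of $\partial P(k)$ is a differentiable curve.*

*(d) The points where phases coexist form a countable set, hence one of Hausdorff dimension zero. Infinitely many phases coexist at each of them.*

In [4] part (c) is worded as "nowhere differentiable". This cannot be meant pointwise, because a Lipschitz function is differentiable almost everywhere. The property invoked in the proof there, and stated in the later review [18], is the presence of corners at rational flux.

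*Changing the flux.—* A *pair of flux $\Phi$* consists of two unitaries, on any Hilbert space, with $vu=e^{2\pi i\Phi}uv$. For any pair write $h=u+u^*+v+v^*$. The operators $(U,V)$ form such a pair, and fluxes add under tensor products.

For every pair of flux $\Phi$ one has the standard inclusion

$$\operatorname{spec}h\subset S(\Phi). \tag{3}$$

Indeed, the vector-valued function $\Psi(n,m)=v^{-m}u^{-n}\xi$ satisfies $(H\Psi)(n,m)=v^{-m}u^{-n}h\xi$. If $\xi$ is an approximate eigenvector of $h$, then $\Psi$ cut off to a large box is one of $H\otimes1$.

For $\epsilon\neq0$ put $s=|\epsilon|^{1/2}$. On $L^2(\mathbb R)$ let $u_\epsilon$ be translation by $s$, and let $v_\epsilon$ be multiplication by $e^{2\pi i x\epsilon/s}$. This is a pair of flux $\epsilon$. The unit vector $g(x)=2^{1/4}e^{-\pi x^2}$ satisfies

$$\langle g,u_\epsilon^jg\rangle=\langle g,v_\epsilon^jg\rangle=e^{-\pi j^2|\epsilon|/2},\qquad j\in\mathbb Z. \tag{4}$$

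Let $d(\Phi,\mu)=\operatorname{dist}(\mu,S(\Phi))$. The next lemma combines Bellissard's use of an auxiliary oscillator [6] with the observation of Beckus and Bellissard [12] that the regular quantity is $d^2$.

**Lemma 1:** $\ |d(\Phi+\epsilon,\mu)^2-d(\Phi,\mu)^2|\le4\pi(4+|\mu|)\,|\epsilon|$.

**Proof:** Take the pair $(U\otimes u_\epsilon,V\otimes v_\epsilon)$, and put $t=e^{-\pi|\epsilon|/2}$. By (4), each of $u_\epsilon^{\pm1},v_\epsilon^{\pm1}$ maps $g$ to $tg$ plus a vector orthogonal to $g$ of norm $\sqrt{1-t^2}$. For a unit vector $\psi$, (3) and Pythagoras give

$$d(\Phi+\epsilon,\mu)^2\le\|(h-\mu)(\psi\otimes g)\|^2\le\|(tH(\Phi)-\mu)\psi\|^2+16(1-t^2).$$

Let $\psi$ run through approximate eigenvectors for a point $E\in S(\Phi)$ nearest to $\mu$. The first term on the right tends to $(tE-\mu)^2\le d(\Phi,\mu)^2+8|\mu|(1-t)$. Now use $1-t\le\pi|\epsilon|/2$ and $1-t^2\le\pi|\epsilon|$, and then exchange the two fluxes. ∎

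Taking $\mu\in S(\Phi)$ gives

$$d(\Phi',\mu)\le 11\,|\Phi-\Phi'|^{1/2}\qquad\text{for }\mu\in S(\Phi). \tag{5}$$

**Proof of (b):** Let $e_0$ be an end of a gap of $P(k)$ at flux $\Phi_0$. Choose a rational $\mu$ in this gap whose only nearest spectral point is $e_0$. By (5), for $\Phi$ near $\Phi_0$ the spectral point nearest to $\mu$ stays on the same side of $\mu$. So, with a fixed sign,

$$e(\Phi)=\mu\pm d(\Phi,\mu) \tag{6}$$

is an end of a gap of $P(k)$. We call such a function an *edge*. It is Lipschitz near $\Phi_0$, since $d^2$ is Lipschitz and $d$ is bounded away from zero. Using intervals with rational endpoints, countably many edges account for all ends of gaps of $P(k)$.

By (2) and (T), every point of $\partial P(k)$ with irrational flux is such an end. The other points lie in $Z$. A Lipschitz graph has dimension one, and a countable union of such graphs does too. Since $P(k)$ is not empty, there is at least one graph. ∎

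*Rational flux.—* Let $\Phi=p/q$. On $\mathbb C^q$ let $u_0$ be the cyclic shift and $v_0=\operatorname{diag}(e^{2\pi inp/q})$. Bloch theory decomposes $(U,V)$ into the pairs $(au_0,bv_0)$ with $|a|=|b|=1$. Their Hamiltonians $h(a,b)$ obey Chambers' relation [19],

$$\det(E-h(a,b))=\Delta(E)-a^q-a^{-q}-b^q-b^{-q}, \tag{7}$$

where $\Delta$ is a real polynomial of degree $q$. To see this, note that the determinant involves only monomials $a^ib^j$ with $|i|+|j|\le q$. Conjugation by $v_0$ or $u_0$ multiplies $a$ or $b$ by a primitive $q$-th root of unity, so $q$ divides $i$ and $j$. The coefficient of $a^q$ is $\det(-u_0)=-1$, and likewise for the other three.

Thus $S(p/q)=\Delta^{-1}[-4,4]$, and for $|y|\le4$ the roots $E_1(y)\le\dots\le E_q(y)$ of $\Delta-y$ are all real. Each $E_j$ is continuous and injective, so it traces a band with ends $E_j(\pm4)$.

An end $e_0$ of a gap is a simple root of $\Delta-\Delta(e_0)$. Otherwise, for nearby $y\in(-4,4)$, two roots of $\Delta-y$ (counted with multiplicity) would lie just on the band side of $e_0$. This is impossible, because $\Delta'\ne0$ there.

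The next bound, and the idea of perturbing the weakest bond, are due to Jitomirskaya, Konstantinov and Krasovsky [20]. Working directly with $u_0+v_0$ avoids their gauge transform, their second Chambers formula and their parity cases.

**Lemma 2:** $\ |S(p/q)|\le4\pi/q$ *for $q\ge3$.*

**Proof:** Put $w=u_0^{-1}v_0$, so that $wu_0=e^{2\pi ip/q}u_0w$. If $f_0$ is a unit eigenvector of $w$, the vectors $f_j=u_0^jf_0$, $j\in\mathbb Z/q$, form an orthonormal eigenbasis. Their eigenvalues $w_j$ are equally spaced on the unit circle, and

$$(u_0+v_0)f_j=c_jf_{j+1},\qquad c_j=1+w_j.$$

So $h(1,1)$ describes hopping on a ring with amplitudes $c_j$, one of which has modulus at most $\pi/q$. The terms of degree $q$ in $(a,b)$ in (7) give $\det(-u_0-v_0)=-2$, that is, $\prod c_j=2$.

The characteristic polynomial of a ring depends on the phases of the $c_j$ only through the term $-2\operatorname{Re}\prod c_j$. Reversing the sign of the weakest bond therefore turns $\Delta-4$ into $\Delta+4$. This perturbation is the difference of two positive rank one matrices, each of trace at most $2\pi/q$. Adding or subtracting a positive matrix moves all the ordered eigenvalues in one direction, by a total equal to its trace. Hence $\sum_j|E_j(4)-E_j(-4)|\le4\pi/q$. ∎

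**Proof of (a):** We use Last's covering argument [5]. Since $S(p/q)$ has $q$ bands, (5) and Lemma 2 give

$$|S(\Phi)|\le\frac{4\pi}q+22\,q\,|\Phi-p/q|^{1/2}.$$

Almost every $\Phi$ has unbounded partial quotients [21], so $q^2|\Phi-p/q|\to0$ along a subsequence of its convergents. Then $|S(\Phi)|=0$, and $B$ has zero area by Fubini's theorem. ∎

*Corners.—* Let $e$ be an edge defined near $\Phi_0=p/q$. Put $e_0=e(\Phi_0)$, $\sigma=\Delta(e_0)/4=\pm1$ and $D=4-\sigma\Delta$. Then $D(e_0)=0$, $D'(e_0)\ne0$, and $D$ increases as one passes from the gap into the band.

The following lemma is a form of the Wilkinson–Rammal formula [7,8]. The heuristic, due to Wilkinson, is that near $p/q$ each band behaves like a Hofstadter model in a weak field.

**Lemma 3:** *There is a real number $r$ such that, as $\epsilon\to0$ from either side,*

$$D\big(e(\Phi_0+\epsilon)\big)=2\pi q^2|\epsilon|+r\epsilon+o(\epsilon).$$

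**Proof:** For any pair put $X=1-\sigma u^q$ and $Y=1-\sigma v^q$. By (7) and the Cayley–Hamilton theorem, the pair $(U,V)$ of flux $\Phi_0$ satisfies $D(h)=X^*X+Y^*Y$.

For a pair of flux $\Phi_0+\epsilon$, write the difference of the two sides as a finite combination of the monomials $u^mv^n$. The coefficients are smooth functions of $\epsilon$ alone. They vanish at $\epsilon=0$, because the $U^mV^n$ are linearly independent. So, in operator norm,

$$D(h)=X^*X+Y^*Y+\epsilon R+O(\epsilon^2), \tag{8}$$

where $R$ is a fixed combination of monomials.

*The linear term.* Fix $a$ with $a^q=\sigma$. By (7), $e_0$ is a simple eigenvalue of $h(a,a)$. Let $\eta$ be a unit eigenvector.

Consider any sequence of pairs of flux $\Phi_0+\epsilon$ with $\epsilon\to0$, together with unit vectors $\xi$ such that $(h-e_0)\xi\to0$. Write $\langle A\rangle=\langle\xi,A\xi\rangle$. We claim that

$$\langle u^mv^n\rangle\to\langle\eta,(au_0)^m(av_0)^n\eta\rangle\qquad\text{for all }m,n. \tag{9}$$

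Any subsequential limit of these moments defines a normalized positive functional $\omega$ on the $*$-algebra spanned by the symbols $u^mv^n$ with flux $\Phi_0$. It vanishes on $(h-e_0)^2$ and, by (8), on $X^*X+Y^*Y$. In this algebra $X$ and $Y$ are central, so by Cauchy–Schwarz $\omega$ vanishes on the ideal they generate.

The quotient by this ideal is spanned by $q^2$ monomials. Hence $u\mapsto au_0$, $v\mapsto av_0$ identifies it with the $q\times q$ matrices. Thus $\omega$ is a density matrix supported on $\ker(h(a,a)-e_0)=\mathbb C\eta$, which proves (9).

In particular $\langle u^qv^q\rangle\to1$, and $\langle R\rangle$ has a limit $r$ that is the same for all such sequences. So

$$\langle D(h)\rangle=\|X\xi\|^2+\|Y\xi\|^2+r\epsilon+o(\epsilon), \tag{10}$$

and $r$ is real because the other terms are. From now on write $e=e(\Phi_0+\epsilon)$.

*Lower bound.* Take the pair $(U,V)$ of flux $\Phi_0+\epsilon$, and choose $\xi$ with $\|(h-e)\xi\|\le\epsilon^2$. Then $\langle D(h)\rangle=D(e)+O(\epsilon^2)$. Since $X$ and $Y$ are normal, the uncertainty principle gives

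$$\|X\xi\|^2+\|Y\xi\|^2\ge|\langle XY-YX\rangle|=|1-e^{2\pi iq^2\epsilon}|\,|\langle u^qv^q\rangle|=2\pi q^2|\epsilon|+o(\epsilon).$$

With (10), this is the required lower bound on $D(e)$.

*Upper bound.* Take the pair $(au_0\otimes u_\epsilon,\,av_0\otimes v_\epsilon)$ and $\xi=\eta\otimes g$. By (4), $(h-e_0)\xi\to0$ and

$$\|X\xi\|^2+\|Y\xi\|^2=4\big(1-e^{-\pi q^2|\epsilon|/2}\big)\le2\pi q^2|\epsilon|.$$

By (10) it remains to show that $\langle D(h)\rangle\ge D(e)-o(\epsilon)$.

Fix an interval $J$ about $e_0$ on which $D$ is monotone and which excludes the point $\mu$ of (6). By (3), the spectrum of $h$ in $J$ lies on the band side of $e$, where $D\ge D(e)$. On the rest of the spectrum $D-D(e)\ge-C|\epsilon|$, by (8) and because the edge is Lipschitz. Since $(h-e_0)\xi\to0$, the spectral weight of $\xi$ outside $J$ is $o(1)$. That part therefore contributes at least $-o(\epsilon)$. ∎

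**Proof of (c):** By Lemma 3 both one-sided slopes of the edge exist at $p/q$, and they differ by $4\pi q^2/|\Delta'(e_0)|\neq0$.

For density, let $x\in\partial P(k)$ and take $(\Phi,\mu)\in P(k)$ close to $x$. Since $d$ is continuous and vanishes at $x$, the nearest end of the gap containing $\mu$ is also close to $x$. The edge through that end has a corner at every nearby rational flux. ∎

*Coexistence.—* Two phases coexist at $x$ if $x$ lies on the boundary of both. The whole classification follows from the fact that the inclusion (2) is an equality. The proof uses none of Lemmas 1–3.

**Proposition:** *For every integer $k$,*

$$\partial P(k)=\{x\in B:\ \rho(x)=k\Phi(x)\bmod1\}. \tag{11}$$

*Consequently, if $x\in\partial P(k)$ has flux $p/q$, then $x\in\partial P(k')$ if and only if $k'=k \bmod q$. At irrational flux no two phases coexist.*

**Proof:** Let $x=(\Phi_0,\mu_0)$ belong to the right side of (11). Choose the integer $\ell$ so that $F=\rho-k\Phi-\ell$ vanishes at $x$. Suppose that some open rectangle $I\times J$ about $x$ misses $P(k)$.

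For irrational $\Phi\in I$, (T) shows that $F(\Phi,\cdot)$ has no zero in $J$, so it has constant sign there. Since $\mu_0$ is in the spectrum, $F(\Phi_0,\mu_1)\ne0$ for some $\mu_1\in J$. Say this value is positive, the other case being symmetric. Shrink $I$ so that $F(\cdot,\mu_1)>0$ on $I$. Then $F$ is positive on every irrational vertical segment of $I\times J$, and by continuity

$$F\ge0\quad\text{on } I\times J.$$

But $F$ is nondecreasing in $\mu$ and $F(x)=0$. So $F(\Phi_0,\mu)=0$ for all $\mu<\mu_0$ in $J$, and any such point $(\Phi_0,\mu)$ lies in a gap, hence in some phase $P(k')$. Near this point (1) gives

$$F=(k'-k)(\Phi-\Phi_0).$$

This is nonnegative on both sides of $\Phi_0$ only if $k'=k$. The rectangle therefore meets $P(k)$, a contradiction. As $x\notin P(k)$, we conclude that $x\in\partial P(k)$.

Finally, by (11), a point of $\partial P(k)$ lies on $\partial P(k')$ exactly when $(k-k')\Phi$ is an integer. ∎

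The irrational fluxes served only as a dense set. By (R) they can be replaced by the fractions with $q>2|k|$, so the Proposition does not depend on (T).

**Proof of (d):** By the Proposition, coexistence occurs only at points of the countable set $Z$. Conversely, at a point of $Z$ with flux $p/q$, the solutions $k$ of $kp=q\rho \bmod q$ form a full residue class modulo $q$. By (11), all of these phases meet there. ∎
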